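\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic shape optimization for Dirichlet eigenvalues]{Asymptotic shape optimization for individual Dirichlet eigenvalues over polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k(\Omega)$ be the $k$-th Dirichlet eigenvalue of $\Omega\subset\R^n$, $n\geq2$. We study
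\[
 \inf\{\lambda_k(\Omega):\Omega\in\mathcal A,\ |\Omega|=1\}
\]
as $k\to\infty$. If $\mathcal A$ consists of all polyhedral open sets whose complexity is bounded by a sequence tending to infinity no faster than $k^\beta$, $\beta<1/(2n)$, we prove that the minimizers converge to a ball, and we find the second term of the minimal value. No convexity, connectedness or dynamical condition is assumed. In the plane the class consists of all polygonal sets with up to $k^{1/4-\eps}$ edges. Among convex polytopes with at most $m$ faces in two or three dimensions, the minimizers converge along subsequences to minimizers of the perimeter; in the plane, to the regular $m$-gon. The main tool is a two-term Weyl law for the counting function which has a power-saving remainder and is uniform over polyhedral sets.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
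For a bounded open set $\Omega\subset\R^n$ let $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots$ be the eigenvalues of the Dirichlet Laplacian $-\Delta_\Omega$, and let $N_\Omega(\Lambda)=\#\{k:\lambda_k(\Omega)<\Lambda\}$. We write $B$ for the ball of unit measure centred at the origin, $B_r(x)$ for the ball of radius $r$ about $x$, and
\[
 L_n=\frac{1}{(4\pi)^{n/2}\Gamma(1+n/2)},\qquad
 \kappa_k=\Bigl(\frac{k}{L_n}\Bigr)^{1/n},\qquad
 b_n=\frac{L_{n-1}}{2nL_n}.
\]
For a fixed set of unit measure, Weyl's two-term formula, whenever it is valid, says that
\begin{equation}\label{eq:weyl}
 \lambda_k(\Omega)=\kappa_k^2+b_n|\partial\Omega|\kappa_k+o(\kappa_k)\quad\text{as }k\to\infty .
\end{equation}
Together with the isoperimetric inequality, this suggests that solutions of
\begin{equation}\label{eq:problem}
 \inf\{\lambda_k(\Omega):\Omega\in\mathcal A,\ |\Omega|=1\}
\end{equation}
approach a ball when $\mathcal A$ is large, and a minimizer of the perimeter in $\mathcal A$ in general.

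There are two obstacles. First, the minimizer depends on $k$ and may develop structure at the scale of the wavelength, where \eqref{eq:weyl} says nothing. Second, \eqref{eq:weyl} requires information on periodic billiard trajectories~\cite{Ivrii}, and none is available for the unknown limit shape.

Larson~\cite{Larson} avoided both obstacles by restricting to convex sets and replacing $\lambda_k$ by the Riesz means $\Tr(-\Delta_\Omega-\Lambda)_-^\gamma$ with $\gamma\geq1$. He showed, in particular, that maximizers among convex polytopes with at most $m$ faces accumulate only at minimizers of the perimeter. Here we treat the individual eigenvalues, which correspond to $\gamma=0$. We also drop convexity and let the number of faces grow polynomially in $k$.

\subsection{Main results}
We call a bounded open set $\Omega\subset\R^n$ \emph{polyhedral} if its boundary is a union of finitely many closed $(n-1)$-dimensional simplices $F_1,\dots,F_m$ with pairwise disjoint relative interiors. Such a set may have several components, holes and slits. We say that it has \emph{complexity at most $M$} if the simplices can be chosen so that
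\[
 \sum_{j=1}^m(1+\diam F_j)^{n-2}\leq M .
\]
Let $\mathcal Q_M$ be the class of these sets. For $n=2$ it consists of all polygonal sets with at most $M$ edges, of any length. For $|\Omega|=1$ put $\F(\Omega)=\min_x|\Omega\triangle(B+x)|$.

Our first result is an asymptotic Faber--Krahn inequality for $\lambda_k$, with a stability term.

\begin{theorem}\label{thm:FK}
Let $n\geq2$ and $0<\beta<1/(2n)$. There are $c,C>0$ such that, for all $k\geq1$ and all $\Omega\in\mathcal Q_{k^\beta}$ with $|\Omega|=1$,
\[
 \lambda_k(\Omega)\geq\kappa_k^2+b_n\bigl(|\partial B|+c\,\F(\Omega)^2-Ck^{-c}\bigr)\kappa_k .
\]
\end{theorem}

\begin{theorem}\label{thm:ball}
Let $n\geq2$ and $0<\beta<1/(2n)$, and let $M_k\to\infty$ with $M_k\leq k^\beta$. Then
\begin{equation}\label{eq:value}
 \inf\{\lambda_k(\Omega):\Omega\in\mathcal Q_{M_k},\ |\Omega|=1\}
 =\kappa_k^2+b_n|\partial B|\kappa_k+o(\kappa_k).
\end{equation}
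If $\Omega_k\in\mathcal Q_{M_k}$ has unit measure and attains this infimum up to $o(\kappa_k)$, then $|\Omega_k\triangle B|\to0$ after translations. The same statements hold among the convex sets in $\mathcal Q_{M_k}$, with convergence in the Hausdorff metric.
\end{theorem}

Let $\mathcal P_m$ be the class of open convex polytopes with at most $m\geq n+1$ faces, and let $r(\Omega)$ be the inradius. Recall that \emph{P\'olya's inequality} for $\Omega\subset\R^n$ states that $N_\Omega(\Lambda)\leq L_n|\Omega|\Lambda^{n/2}$ for all $\Lambda\geq0$.

\begin{theorem}\label{thm:convex}
Fix $m\geq n+1$, and let $P$ minimize the perimeter among sets of unit measure in $\mathcal P_m$. Let $\Omega_k\in\mathcal P_m$ have unit measure and satisfy $\lambda_k(\Omega_k)\leq\lambda_k(P)+o(\kappa_k)$; for instance, let $\Omega_k$ solve \eqref{eq:problem} with $\mathcal A=\mathcal P_m$. Assume one of the following:
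\begin{enumerate}
\item[(i)] $n=2$ or $n=3$;
\item[(ii)] P\'olya's inequality holds for all convex sets in $\R^{n-1}$;
\item[(iii)] $\kappa_k\,r(\Omega_k)\to\infty$.
\end{enumerate}
Then $\{\Omega_k\}$ is precompact up to translations in the Hausdorff metric, every limit point minimizes the perimeter among sets of unit measure in $\mathcal P_m$, and
\[
 \lambda_k(\Omega_k)=\kappa_k^2+b_n|\partial P|\kappa_k+o(\kappa_k).
\]
\end{theorem}

Thus optimal convex $m$-gons converge, up to rigid motions, to the regular $m$-gon. In $\R^3$ the limits for $m=4,6,12$ are the regular tetrahedron, the cube and the regular dodecahedron, by~\cite{FejesToth}.

Theorem~\ref{thm:FK} also gives $\lambda_k(\Omega)\geq\kappa_k^2$, which is P\'olya's bound, for all sets of unit measure in $\mathcal Q_{k^\beta}$ once $k\geq k_0(n,\beta)$. For a planar polygonal set with $m$ edges, of any shape and topology, it therefore holds for $k\geq C_\eps m^{4+\eps}$.

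We do not solve \eqref{eq:problem} in the class of all open sets, or of all convex sets. In the plane the exponent $1/4$ is the point at which the problem for polygons turns into the one for convex sets. Indeed, a convex set of unit area is contained in a convex $m$-gon of area $1+O(m^{-2})$, and for $m\gg k^{1/4}$ this changes the lower bound for $\lambda_k$ by $o(\kappa_k)$. Extending Theorem~\ref{thm:FK} to some $\beta>1/4$ would therefore settle the problem for all planar convex sets.

\subsection{Related results and further questions}
The study of \eqref{eq:problem} for large $k$ began with Antunes and Freitas~\cite{AF}, who proved that optimal rectangles tend to the square. Cuboids were treated in~\cite{BG,GL}. These results rest on explicit formulas for the eigenvalues. Under a constraint on the perimeter, convergence to the disk is due to Bucur and Freitas~\cite{BF}. With the measure constraint and among all open sets, even the leading term of \eqref{eq:problem} is equivalent to P\'olya's conjecture, as shown by Colbois and El Soufi~\cite{CE}. Tang and Wang~\cite{TW} recently proved that conjecture for bounded simply connected planar domains. We use their theorem only for the case $n=3$ of Theorem~\ref{thm:convex}.

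Frank and Larson extended~\cite{Larson} to all convex sets~\cite{FL20}, and then to a range of positive exponents below one~\cite{FL25,FL24}. For $\gamma=0$ they show, under a hypothesis slightly weaker than (ii), that optimal convex sets have inradius large compared with the wavelength~\cite{FL24}. This leaves open whether these sets converge, or even stay bounded. We are not aware of an earlier proof that minimizers of $\lambda_k$ at fixed Euclidean volume tend to a ball.

For a fixed polygon, \eqref{eq:weyl} goes back to Vassiliev~\cite{Vas}; see also~\cite{SV}. The new feature of Theorem~\ref{thm:weyl} below is its uniformity, which covers polyhedra approaching an arbitrary curved shape. The reason it holds is that flat mirrors do not focus. If the faces are larger than the square root of the wavelength, a wave packet meets only one of them at a time, and few packets return to their starting point, whatever the billiard in the limit shape does.

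Several ideas in the proof are borrowed. Letting the time range of a Tauberian argument depend on the point is Seeley's method~\cite{Seeley}. That a small set of loops improves the remainder is known from~\cite{SV,SZ}. Lemma~\ref{lem:cut} adapts an argument of~\cite{HKNSV}, and Lemma~\ref{lem:prism} uses P\'olya's tiling argument~\cite{Polya}. The comparison with a fixed competitor follows~\cite{AF,Larson}.

\subsection{Structure of the paper}
Section~\ref{sec:prel} states the uniform Weyl law and proves two lemmas on cutting a domain. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}, and Theorems~\ref{thm:FK} and~\ref{thm:ball} in Section~\ref{sec:general}. Section~\ref{sec:asymp} contains the proof of the Weyl law.

\section{Notation and preliminaries}\label{sec:prel}

The letters $c,C$ denote positive constants which depend only on $n$ and on exponents that have been fixed. They never depend on $\Omega$. We use $\kappa^2$ as the spectral parameter. For every bounded open set, $N_\Omega(\kappa^2)\leq C|\Omega|\kappa^n$; see~\cite{LY}.

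\subsection{Preliminary convex geometry}
For a bounded convex open set with diameter $D(\Omega)$ we use the following facts, all collected in~\cite{Larson}:
\begin{equation}\label{eq:convexfacts}
 \frac{|\Omega|}{|\partial\Omega|}\leq r(\Omega)\leq\frac{n|\Omega|}{|\partial\Omega|},\qquad
 D(\Omega)\leq\frac{C|\Omega|}{r(\Omega)^{n-1}},\qquad
 \lambda_1(\Omega)\geq\frac{\pi^2}{4r(\Omega)^2}.
\end{equation}
Moreover, the minimal width of $\Omega$ is at most $Cr(\Omega)$, the points of $\Omega$ within distance $t$ of $\partial\Omega$ have measure at most $t|\partial\Omega|$, and the perimeter of convex sets is monotone under inclusion.

\subsection{Weyl asymptotics}
Let $\Omega$ be polyhedral and $d(x)=\dist(x,\partial\Omega)$. The \emph{skeleton} $\Sigma$ is the union of the relative boundaries of the $F_j$. A \emph{boundary element} is a pair $(p,\nu)$, where $p\in\partial\Omega\setminus\Sigma$ and $\nu$ is a unit normal at $p$ pointing into $\Omega$. Let $A(\Omega)$ be the total surface measure of the boundary elements, so that slits count twice. It is at least the De Giorgi perimeter of $\Omega$.

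Given $w>0$, call $(p,\nu)$ \emph{flat} if the half-ball $\{y\in B_{3w}(p):(y-p)\cdot\nu>0\}$ lies in $\Omega$ and its base lies in $\partial\Omega$. The points $p+s\nu$ with $(p,\nu)$ flat and $0<s<w$ are distinct and satisfy $d(p+s\nu)=s$. Let $\B$ be the set of all other points of $\Omega$ with $d(x)<w$. We define $E_w(\Omega)$ as the least number $E$ such that the non-flat elements have measure at most $E$ and
\begin{equation}\label{eq:bad}
 |\{x\in\B:d(x)\leq t\}|\leq Et\qquad\text{for }0<t\leq w .
\end{equation}
A point of $\B$ either has a nearest boundary point in $\Sigma$, or equals $p+d(x)\nu$ for a non-flat element. Points of the second kind contribute at most $t$ times the measure of the non-flat elements to \eqref{eq:bad}.

\begin{theorem}[Uniform two-term asymptotics]\label{thm:weyl}
Fix $0<\alpha\leq1/2$ and $\eps>0$. There are $\kappa_0$ and $C$ such that, for every polyhedral $\Omega$ and every $\kappa\geq\kappa_0$, with $w=\kappa^{\alpha-1/2}$,
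\[
 \Bigl|N_\Omega(\kappa^2)-L_n|\Omega|\kappa^n+\frac{L_{n-1}}4A(\Omega)\kappa^{n-1}\Bigr|
 \leq C\kappa^{n-1+\eps}\Bigl(E_w(\Omega)+\kappa^{-2\alpha/5}\bigl(A(\Omega)+|\Omega|\bigr)\Bigr).
\]
\end{theorem}

We prove this in Section~\ref{sec:asymp}. For convex sets it takes the following form.

\begin{corollary}\label{cor:weyl}
Fix $0<\eta<1/2$. If $\Omega\in\mathcal P_m$, $\rho:=\kappa\,r(\Omega)\geq\rho_0(n,\eta)$ and $m\leq\rho^{1/2-\eta}$, then
\[
 \Bigl|N_\Omega(\kappa^2)-L_n|\Omega|\kappa^n+\frac{L_{n-1}}4|\partial\Omega|\kappa^{n-1}\Bigr|
 \leq C|\partial\Omega|\kappa^{n-1}\rho^{-\eta/10}.
\]
\end{corollary}

\begin{proof}
By scaling, assume that $r(\Omega)=1$ and $B_1(0)\subset\Omega$. Then $\kappa=\rho$ and $|\Omega|\leq|\partial\Omega|=A(\Omega)$. Let $F$ be a face and $K$ the convex hull of $F$ and $0$. If $p\in F$ is not flat, then $B_{3w}(p)$ meets another face. Hence the whole segment from $0$ to $p$ lies within $3w$ of $\partial K$. The cone over the non-flat points of $F$ therefore has volume at most $3w|\partial K|\leq3w|\partial\Omega|$, and these points have surface measure at most $3nw|\partial\Omega|$. Almost every point of $\Omega$ has its nearest boundary point outside $\Sigma$. Thus $E_w(\Omega)\leq3nmw|\partial\Omega|$. Apply Theorem~\ref{thm:weyl} with $\alpha=\eta/2$ and $\eps=\eta/10$.
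\end{proof}

In particular, \eqref{eq:weyl} holds for each fixed convex polytope of unit measure.

\subsection{Cutting and tiling}
The first lemma bounds the number of eigenvalues lost by imposing an additional Dirichlet condition.

\begin{lemma}\label{lem:cut}
Let $\Omega$ be bounded and open, let $S\subset\Omega$ be relatively closed, and let $U$ be open with $S\subset U\subset\Omega$. Suppose that every path in $\Omega$ joining $S$ to $\Omega\setminus U$ has diameter at least $\kappa^{-1}\log\kappa$. Then, for $\kappa\geq\kappa_0(n)$,
\[
 N_\Omega(\kappa^2-1)\leq N_{\Omega\setminus S}(\kappa^2)+C|U|\kappa^n(\log\kappa)^{n/2}.
\]
\end{lemma}

\begin{proof}
Write $T_O=\exp(\kappa^{-2}\Delta_O)$, extended by zero outside $O$. By the Feynman--Kac formula,
\[
 T_\Omega=T_{\Omega\setminus S}+T_U-T_{U\setminus S}+R,
\]
where the kernel of $R$ is the Wiener measure of the paths which stay in $\Omega$, meet $S$ and meet $\Omega\setminus U$. This kernel is symmetric and nonnegative. Since those paths have diameter at least $\kappa^{-1}\log\kappa$, the Schur test gives $\|R\|\leq Ce^{-c(\log\kappa)^2}\leq\kappa^{-3}$. Also $T_{U\setminus S}\geq0$, and $T_U$ has at most $N_U(3\kappa^2\log\kappa)\leq C|U|\kappa^n(\log\kappa)^{n/2}$ eigenvalues above $\kappa^{-3}$. As $e^{-1+\kappa^{-2}}-2\kappa^{-3}\geq e^{-1}$ for large $\kappa$, the min-max principle gives the claim.
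\end{proof}

A \emph{prism of height $h$} is a set congruent to $\{(y,s):y\in Q,\ 0<s<g(y)\}$. Here $Q\subset\R^{n-1}$ is an open cube, and $g$ is affine, positive on $Q$ and equal to $h$ at the centre of $Q$.

\begin{lemma}\label{lem:prism}
If $Z$ is a prism of height $h$, then
\[
 N_Z(\kappa^2)\leq L_n|Z|\kappa^n\Bigl(1-\frac{c}{1+\kappa h}\Bigr).
\]
\end{lemma}

\begin{proof}
The prism and its reflection through the centre of its top face are disjoint subsets of $Q\times(0,2h)$. Put $f(x)=(1-x^2)_+^{(n-1)/2}$ and $X=2h\kappa/\pi$. Separation of variables and P\'olya's inequality for the cube $Q$ give
\[
 2N_Z(\kappa^2)\leq L_{n-1}|Q|\kappa^{n-1}\sum_{j\geq1}f(j/X).
\]
Replacing the sum by $X\int_0^1f$ turns the right side into $2L_n|Z|\kappa^n$. With $\{\cdot\}$ the fractional part,
\[
 X\int_0^1f(x)\,dx-\sum_{j\geq1}f(j/X)=\int_0^1\{Xx\}\,|f'(x)|\,dx .
\]
This is positive and continuous in $X$, linear for $X\leq1$, and tends to $1/2$ as $X\to\infty$. It is therefore at least $c\min\{1,X\}$.
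\end{proof}

\section{Convergence of minimizers among convex polytopes}\label{sec:convex}

We first exclude collapse at the scale of the wavelength. The lemma also follows from the analysis of collapsing convex sets in~\cite{FL24}; we include a direct proof.

\begin{lemma}\label{lem:collapse}
Assume that P\'olya's inequality holds for convex sets in $\R^{n-1}$. For every $\rho_1>0$ there is $c_1>0$ such that, for large $\kappa$, all convex $\Omega\subset\R^n$ with $|\Omega|=1$ and $\kappa\,r(\Omega)\leq\rho_1$ satisfy $N_\Omega(\kappa^2)\leq(1-c_1)L_n\kappa^n$.
\end{lemma}

\begin{proof}
Let $w_0\leq C\rho_1/\kappa$ be the minimal width of $\Omega$, attained in the direction $\nu$. Let $e$ be the direction of a diameter $D$. Since $1\leq w_0D^{n-1}$, we have $D\geq1\geq 2w_0$ for large $\kappa$. From $|\nu\cdot e|\leq w_0/D$ it follows that the projection $\omega$ of $\Omega$ onto $e^\perp$ has width at most $3w_0$ in the direction $\nu-(\nu\cdot e)e$. By convexity, $|\omega|\leq n/D$.

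Cut $\Omega$ into slices of thickness $\ell$ perpendicular to $e$, and let $\omega_i\subset\omega$ be their projections. The cylinders $I_i\times\omega_i$ circumscribed about the slices lie in $\Omega+[-\ell,\ell]e$. Hence $\ell\sum_i|\omega_i|\leq1+2n\ell$. Imposing Neumann conditions on the ends of these cylinders gives
\[
 N_\Omega(\kappa^2)\leq\sum_i\Bigl(\frac\ell\pi\int_0^\kappa N_{\omega_i}(\kappa^2-\xi^2)\,d\xi+N_{\omega_i}(\kappa^2)\Bigr).
\]
By \eqref{eq:convexfacts}, the integrand vanishes when $\kappa^2-\xi^2\leq c\kappa^2/\rho_1^2$. Elsewhere we bound it by P\'olya's inequality. This yields, for some $c_1=c_1(n,\rho_1)>0$,
\[
 N_\Omega(\kappa^2)\leq(1+2n\ell)\Bigl(1-2c_1+\frac{C}{\kappa\ell}\Bigr)L_n\kappa^n .
\]
Take $\ell=\kappa^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
P\'olya's inequality is elementary for intervals, and holds for planar convex sets by~\cite[Theorem~1.1]{TW}. Thus (i) implies (ii).

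By \eqref{eq:weyl} for $P$, we can choose $\kappa=\kappa_k+\frac12b_n|\partial P|+o(1)$ with $\kappa^2>\lambda_k(\Omega_k)$. Then
\begin{equation}\label{eq:comparison}
 N_{\Omega_k}(\kappa^2)\geq k=L_n\kappa^n-\frac{L_{n-1}}4\bigl(|\partial P|+o(1)\bigr)\kappa^{n-1}.
\end{equation}
Under (ii), Lemma~\ref{lem:collapse} shows that $\kappa\,r(\Omega_k)$ has no bounded subsequence. So (iii) holds in all cases, and Corollary~\ref{cor:weyl} applies to $\Omega_k$. Together with \eqref{eq:comparison} it gives
\[
 (1-o(1))|\partial\Omega_k|\leq|\partial P|+o(1).
\]
Hence $|\partial\Omega_k|\to|\partial P|$. By \eqref{eq:convexfacts} the inradii are bounded from below and the diameters from above. Blaschke's selection theorem gives precompactness. Since $\mathcal P_m$ is closed and volume and perimeter are continuous, every limit point minimizes the perimeter. The expansion of $\lambda_k(\Omega_k)$ follows by inverting Corollary~\ref{cor:weyl}.
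\end{proof}

\section{Minimizing over general polyhedral sets}\label{sec:general}

A set in $\mathcal Q_M$ may have long thin parts, on which Theorem~\ref{thm:weyl} gives no information. We cut them into prisms. The gain in Lemma~\ref{lem:prism} will pay for the cuts.

Fix $\beta$ as in Theorem~\ref{thm:FK}. For large $\kappa$ put
\begin{equation}\label{eq:scales}
 \eps=\frac{1}{20}\Bigl(\frac12-n\beta\Bigr),\qquad \alpha=5\eps,\qquad
 w=\kappa^{\alpha-1/2},\qquad \ell=\kappa^{2\eps}w .
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $\Omega\in\mathcal Q_M$. There are disjoint prisms $Z_1,\dots,Z_q\subset\Omega$, of heights at most $20w$ and total measure $v$, with the following properties. Let $S$ be the part of $\Omega$ covered by their closed lateral faces, and let $\Omega'=\Omega\setminus\bigcup_i\overline{Z_i}$. Then
\begin{enumerate}
\item[(a)] $\Omega\setminus S$ is the disjoint union of the prisms and the polyhedral set $\Omega'$;
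\item[(b)] the hypothesis of Lemma~\ref{lem:cut} holds with $|U|\leq Cv\log\kappa/(\kappa\ell)$;
\item[(c)] $E_w(\Omega')\leq C(M\ell+v/\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=100n\ell$. By the definition of complexity, for $t\leq1$ the relative boundaries of the $F_j$ can be covered, one at a time, by a total of at most $CMt^{2-n}$ balls of radius $t$.

Divide the hyperplane of each $F_j$ into cubes of side $\ell$. A \emph{tile} is a cube $Q$ of this grid which meets $F_j$, together with a choice of side. Let $x_Q$ be its centre. If $x_Q\notin\Sigma$ lies in $F_j$, let $O_Q$ be the component of $B_R(x_Q)\setminus\partial\Omega$ which borders $x_Q$ on the chosen side. Call $Q$ \emph{clean} if $F_j$ contains the disk of radius $10R$ about $x_Q$, if $x_Q\notin\Sigma$, and if $\overline{O_Q}\cap\Sigma=\emptyset$.

\smallskip
\noindent\emph{Step 1: At most $CM\ell^{2-n}$ tiles are not clean.}
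This is clear for the tiles which violate the first condition. If $Q$ satisfies it but is not clean, then some $\partial F_i$ contains a point $z$ which equals $x_Q$ or lies in $\overline{O_Q}$. Fix a ball $B_\ell(z_0)$ from the covering of $\partial F_i$. It suffices to show that at most $C$ tiles arise from points $z$ in this ball.

Consider the simplices which contain the whole section of $B_{5R}(z_0)$ by their hyperplane. The simplex $F_j$ carrying $Q$ is one of them. Their sections are disjoint, and they divide $B_{5R}(z_0)$ into convex cells. A cell has at most $C$ walls meeting $B_{2R}(z_0)$, because the caps cut off by these walls are disjoint and have volume at least $cR^n$. The relative interior of $F_i$ meets $B_{5R}(z_0)$ in a convex set which avoids all walls, and hence lies in a single cell. The cell on the chosen side of $x_Q$ has $z$ in its closure. It is therefore this cell, or its neighbour across a wall through $z$. This leaves at most $C$ choices for $F_j$, and at most $C$ tiles for each.

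\smallskip
\noindent\emph{Step 2: The prisms.}
Let $Q\subset F_j$ be clean. Since $\overline{O_Q}$ avoids $\Sigma$, a simplex which meets $\partial O_Q$ inside $B_R(x_Q)$ does so in a full section of that ball. Thus $O_Q$ is a convex cell of the ball with disjoint walls, one of which, the base, lies in $F_j$.

Suppose that another wall, contained in $F_i$, passes within $25w$ of the concentric cube $10Q$. It does not meet the base, and $w=o(R)$. It is therefore the graph of an affine function $g$ with $|\nabla g|\leq h_Q/R$, where $h_Q=g(x_Q)$. On $10Q$ we have $|g-h_Q|\leq h_Q/20$. There is at most one such wall, since the lower of two would separate the upper one from $O_Q$. We call it the \emph{roof} of $Q$. The region between $10Q$ and the roof lies in $O_Q$.

We select the prism between $Q$ and its roof if $O_Q\subset\Omega$, $h_Q\leq20w$ and $j<i$. If two selected prisms overlap, they are bounded by the same two simplices. Their bases then belong to the same grid, and they coincide. This proves (a).

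For (b), attach to each prism the set of points between the base and the roof whose projection lies within $\kappa^{-1}\log\kappa$ of $\partial Q$, and let $U$ be the union of these sets. A path in $\Omega$ can leave such a set only sideways. Its measure is at most $Ch_Q\ell^{n-2}\kappa^{-1}\log\kappa$, while the prism has measure $h_Q\ell^{n-1}$.

\smallskip
\noindent\emph{Step 3: Proof of {\rm(c)}.}
Call a lateral face \emph{exposed} if the neighbouring tile across it carries no selected prism. The boundary of $\Omega'$ is contained in $\partial\Omega$ and the exposed faces. If the neighbouring tile is clean, it has the same roof simplex, so its height exceeds $20w$ and hence $h_Q\geq19w$. By Step~1, the number of exposed faces is therefore at most
\[
 C\bigl(M\ell^{2-n}+v/(w\ell^{n-1})\bigr).
\]

Each exposed face has area at most $Cw\ell^{n-2}$. The boundary elements which are flat for $\Omega$, but whose half-ball meets this face, lie on the base or the roof within $3w$ of it. They also have measure at most $Cw\ell^{n-2}$. The $t$-neighbourhood of the relative boundary of the face has volume at most $Ct^2\ell^{n-2}$ for $t\leq w$. So the exposed faces contribute at most $C(Mw+v/\ell)$ to $E_w(\Omega')$. The $t$-neighbourhood of $\Sigma$ has volume at most $CMt^2$, and contributes at most $CMw$.

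It remains to count the boundary elements $(p,\nu)$ of $\Omega'$, with $p\in F_j$, which are already non-flat for $\Omega$. Those in tiles that are not clean have measure at most $CM\ell$. Suppose that $p$ lies in a clean tile $Q$. Then $Q$ has a roof in some $F_i$, and $h_Q\leq4w$. We must have $i<j$, since otherwise $p$ would be on the base of a selected prism. The orthogonal projection of $p$ onto $F_i$ lies in a tile $Q_1$ facing $p$. If $Q_1$ were clean, it would carry a selected prism with $p$ on its top. So $Q_1$ is not clean. For each such $Q_1$, the points $p$ in question are first hits of normal rays from $Q_1$, on simplices nearly parallel to $Q_1$. They have measure at most $2\ell^{n-1}$. By Step~1 the total is again at most $CM\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Let $\Omega\in\mathcal Q_M$ with $|\Omega|=1$ and $M\leq C\kappa^{n\beta}$. By Lemmas~\ref{lem:cut} and~\ref{lem:decomp},
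\[
 N_\Omega(\kappa^2-1)\leq N_{\Omega'}(\kappa^2)+\sum_iN_{Z_i}(\kappa^2)
 +C\kappa^{n-1}(\log\kappa)^{1+n/2}\,\frac v\ell .
\]
Lemma~\ref{lem:prism} bounds the sum by $L_nv\kappa^n-c\kappa^{n-1}v/w$. We apply Theorem~\ref{thm:weyl} to $\Omega'$, which has measure $1-v$. By \eqref{eq:scales},
\[
 \kappa^{\eps-2\alpha/5}=\kappa^{-\eps},\qquad
 \kappa^\eps M\ell\leq C\kappa^{-\eps},\qquad
 \kappa^\eps\,\frac v\ell=\kappa^{-\eps}\,\frac vw .
\]
For large $\kappa$ we obtain
\begin{equation}\label{eq:key}
 N_\Omega(\kappa^2-1)\leq L_n\kappa^n-\frac{L_{n-1}}4\kappa^{n-1}
 \Bigl[(1-C\kappa^{-\eps})A(\Omega')+c\,\frac vw-C\kappa^{-\eps}\Bigr].
\end{equation}

We claim that the bracket is at least $|\partial B|+c\F(\Omega)^2-C\kappa^{-\eps}$. Since $\F\leq2$, this is clear if $v/w$ exceeds a large constant. Otherwise $v\leq Cw\leq C\kappa^{-\eps}$. The quantitative isoperimetric inequality~\cite{FMP} states that a set $O$ of unit measure has perimeter at least $|\partial B|+c\F(O)^2$. We apply it to a dilate of $\Omega'$, and use $|\Omega\setminus\Omega'|=v$. This gives $A(\Omega')\geq|\partial B|+c\F(\Omega)^2-Cv$, and proves the claim.

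Now let $\Omega\in\mathcal Q_{k^\beta}$, and choose
\[
 \kappa=\kappa_k+\frac{b_n}2\bigl(|\partial B|+c\F(\Omega)^2-C'\kappa_k^{-\eps}\bigr),
\]
with $c$ as in the claim. If $C'$ is a large constant and $k$ is large, the right side of \eqref{eq:key} is smaller than $L_n\kappa_k^n=k$. Hence $\lambda_k(\Omega)\geq\kappa^2-1$, which gives the theorem for large $k$. The remaining $k$ are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Theorem~\ref{thm:FK} gives the lower bound in \eqref{eq:value}. There are convex polytopes of unit measure with perimeter arbitrarily close to $|\partial B|$. Each belongs to $\mathcal Q_{M_k}$ for large $k$ and satisfies \eqref{eq:weyl}. This gives the upper bound, also within the convex subclass. For almost minimizers, Theorem~\ref{thm:FK} now yields $\F(\Omega_k)\to0$. Convex sets which converge to a ball in measure also converge in the Hausdorff metric.
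\end{proof}

\section{Uniform two-term asymptotics}\label{sec:asymp}

We prove Theorem~\ref{thm:weyl}. Write $A=A(\Omega)$ and $E=E_w(\Omega)$. We may assume that $\eps<\alpha/5$. Put
\[
 T=\kappa^{2\alpha/5},\qquad \delta_1=\frac wT,\qquad \sigma=\frac w{T^2},\qquad \delta=\kappa^{\eps/3}\sigma .
\]
Then $\kappa\sigma^2=T$, and $\sigma\ll\delta\ll\delta_1\ll w\leq1$ for large $\kappa$. We shall follow wave packets of width $\sigma$ for times up to $T$. They stay within distance $\delta$ of a billiard trajectory.

Fix a real $g\in C_c^\infty(B_1(0))$ with $\|g\|_2=1$. Let $G=\{x\in\Omega:d(x)\geq10\delta_1\}$ and
\[
 \phi_{x,\xi}(y)=\sigma^{-n/2}g\Bigl(\frac{y-x}\sigma\Bigr)e^{i\xi\cdot(y-x)},\qquad
 \theta(y)=\int_G|\phi_{x,0}(y)|^2\,dx .
\]
Then $0\leq\theta\leq1$, with $\theta=0$ where $d\leq9\delta_1$ and $\theta=1$ where $d\geq11\delta_1$. Let $e(y)$ be the diagonal of the kernel of the spectral projection of $-\Delta_\Omega$ below $\kappa^2$. We split
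\begin{equation}\label{eq:split}
 N_\Omega(\kappa^2)=\int_\Omega(1-\theta)e\,dy+\int_\Omega\theta e\,dy .
\end{equation}

\subsection{The boundary layer}
We use the following case of the Fourier Tauberian theorem~\cite[Lemma~17.5.6]{Hor}. Let $F$ and $F_0$ be odd nondecreasing functions of polynomial growth, with $F_0'(\kappa)\leq C|\kappa|^{n-1}$. If the Fourier transforms of $dF$ and $dF_0$ agree on $(-t,t)$, then $|F(\kappa)-F_0(\kappa)|\leq C\kappa^{n-1}/t$ for $\kappa t\geq1$.

By finite speed of propagation, the wave kernel of $\Omega$ at $(y,y)$ agrees with that of $\R^n$ for $|t|<d(y)$. Also $e\leq C\kappa^n$, by domain monotonicity of the heat kernel. Hence
\begin{equation}\label{eq:seeley}
 |e(y)-L_n\kappa^n|\leq C\kappa^{n-1}\min\{\kappa,1/d(y)\}.
\end{equation}
If $y=p+s\nu$ with $(p,\nu)$ flat and $s<w$, we compare instead with a half-space, for $|t|<w$. This gives
\begin{equation}\label{eq:half}
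 |e(y)-L_n\kappa^n+\kappa^nJ(\kappa s)|\leq\frac{C\kappa^{n-1}}w,
 \qquad J(s)=\int_{|\xi|<1}\cos(2s\xi_n)\,\frac{d\xi}{(2\pi)^n}.
\end{equation}
Here $|J(s)|\leq Cs^{-3/2}$ and $\int_0^\infty J(s)\,ds=L_{n-1}/4$.

By \eqref{eq:bad}, the right side of \eqref{eq:seeley} has integral at most $CE\kappa^{n-1}\log\kappa$ over $\B$. On the rest of the support of $1-\theta$ we integrate \eqref{eq:half} along the normals. The flat elements have measure between $A-E$ and $A$. Since $\delta_1/w=1/T$ and $(\kappa\delta_1)^{-1/2}\leq\kappa^{-1/4}\leq1/T$, we obtain
\begin{equation}\label{eq:layer}
 \Bigl|\int_\Omega(1-\theta)(e-L_n\kappa^n)\,dy+\frac{L_{n-1}}4A\kappa^{n-1}\Bigr|
 \leq C\kappa^{n-1}\Bigl(E\log\kappa+\frac AT\Bigr).
\end{equation}

\subsection{Flat mirrors do not focus}
For $(x,\omega)\in\Omega\times\Sph^{n-1}$ let $\gamma(s)$ be the billiard trajectory of unit speed starting at $x$ in the direction $\omega$. The billiard flow is defined almost everywhere and preserves the measure $dx\,d\omega$. The number of reflections up to time $t$ has integral $C_nAt$ over $\Omega\times\Sph^{n-1}$, by the usual flux formula. We write
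\[
 \gamma(s)=I_s(x+s\omega),
\]
where the isometry $I_s$ is the product of the reflections made up to time $s$.

Call $y\in\Omega$ \emph{$t$-regular} if the component of $\Omega\cap B_t(y)$ containing $y$ is the intersection of $B_t(y)$ with an open half-space. The half-space may contain the ball. For $t\leq w$, every point which is not $t$-regular lies in $\B\cap\{d\leq t\}$. For $x\in G$ define:
\begin{itemize}
\item $\tau_1$, the infimum of the times at which $\gamma(s)\in\Omega$ is not $4\delta_1$-regular;
\item $\tau_2$, the infimum of the times after the first reflection at which $|\gamma(s)-x|\leq2\delta$;
\item $\tau=\tau(x,\omega)=\min\{T,\tau_1,\tau_2\}$.
\end{itemize}
Since $d(x)\geq10\delta_1$, we have $\tau\geq\delta_1$.

\begin{lemma}\label{lem:billiard}
\[
 \int_{G\times\Sph^{n-1}}\frac{dx\,d\omega}{\tau(x,\omega)}
 \leq\frac{C|\Omega|}T+C\Bigl(E+A\,\frac\delta{\delta_1}\Bigr)\log\kappa .
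\]
\end{lemma}

\begin{proof}
Let $t\geq\delta_1$. If $\gamma(s)$ is not $4\delta_1$-regular, then $\gamma(s')$ is not $6\delta_1$-regular for $|s'-s|\leq\delta_1$. So a trajectory with $\tau_1\leq t$ spends time at least $\delta_1$, before time $3t$, in a set of measure at most $6E\delta_1$. By invariance of the measure,
\begin{equation}\label{eq:tau1}
 |\{\tau_1\leq t\}|\leq CEt .
\end{equation}

We next show that
\begin{equation}\label{eq:tau2}
 |\{t/2<\tau_2\leq t<\tau_1\}|\leq CAt\,(\delta/\delta_1)^{n-1}.
\end{equation}
Fix $x\in G$. Partition the sphere into cells of diameter at most $\delta_1/t$ and measure at least $c(\delta_1/t)^{n-1}$. Consider a cell containing a direction $\omega$ with $\tau_1>t$, and let $\gamma$ and $I_s$ belong to this direction. Let $\omega'$ be any direction in the cell, with trajectory $\gamma'$ and isometries $I_s'$.

For $s\leq t$ the point $I_s(x+s\omega')$ lies within $\delta_1$ of $\gamma(s)$. Near $\gamma(s)$ the set $\Omega$ looks like a half-space. Folding this point back into the half-space whenever it lies outside produces a billiard trajectory, which must be $\gamma'$. Hence $|\gamma'(s)-\gamma(s)|\leq\delta_1$, and $I_s'=I_s$ whenever $d(\gamma(s))>\delta_1$.

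Let $\mathcal I$ be the set of isometries $I_s\neq\mathrm{id}$ with $s\leq t$ and $|\gamma(s)-x|\leq3\delta_1$. At these times $I_s'=I_s$. So every trajectory starting in the cell makes at least $\#\mathcal I$ reflections up to time $t$.

Suppose that $t/2<\tau_2(x,\omega')\leq t$, and put $s=\tau_2(x,\omega')$. Then $|\gamma(s)-x|\leq3\delta_1$. Moreover $s\geq10\delta_1$, so $I_s\neq\mathrm{id}$, and thus $I_s\in\mathcal I$. We also have
\[
 |x+s\omega'-I_s^{-1}x|\leq2\delta .
\]
For each isometry in $\mathcal I$, this confines $\omega'$ to a set of measure at most $C(\delta/t)^{n-1}$. The returning directions in the cell therefore have measure at most $C(\delta/\delta_1)^{n-1}$ times the integral over the cell of the number of reflections. Summing over the cells and integrating in $x$ gives \eqref{eq:tau2}.

The set $\{t/2<\tau\leq t,\ \tau<T\}$ is contained in the union of the sets in \eqref{eq:tau1} and \eqref{eq:tau2}. Summing over the $O(\log\kappa)$ dyadic values of $t$ between $\delta_1$ and $2T$ proves the lemma.
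\end{proof}

\subsection{Wave packets}
Let $H=-\Delta_\Omega/(2\kappa)$ and $H_0=-\Delta_{\R^n}/(2\kappa)$. For $x\in G$, let $\mu_{x,\xi}$ and $\mu^0_{x,\xi}$ be their spectral measures in the state $\phi_{x,\xi}\in C_c^\infty(\Omega)$. Put
\[
 X(x,\xi)=\mu_{x,\xi}\bigl((-\infty,\kappa/2)\bigr)-\mu^0_{x,\xi}\bigl((-\infty,\kappa/2)\bigr).
\]
Plancherel's theorem gives
\begin{equation}\label{eq:packets}
 \int_\Omega\theta\,(e-L_n\kappa^n)\,dy=\int_G\int_{\R^n}X(x,\xi)\,\frac{d\xi\,dx}{(2\pi)^n}.
\end{equation}

For every integer $l$,
\[
 \|(-\Delta-|\xi|^2)^l\phi_{x,\xi}\|_2\leq C_l\bigl(|\xi|/\sigma+\sigma^{-2}\bigr)^l .
\]
Since $\sigma^{-1}\leq\kappa$, Chebyshev's inequality for both measures gives
\[
 |X(x,\xi)|\leq C_l\bigl(\sigma\bigl||\xi|-\kappa\bigr|\bigr)^{-2l}.
\]
So the $\xi$ with $\bigl||\xi|-\kappa\bigr|>\kappa^{\eps/3}/\sigma$ contribute $O(|\Omega|\kappa^{-\infty})$ to \eqref{eq:packets}. Here $O(\kappa^{-\infty})$ means smaller than every power of $\kappa^{-1}$, uniformly in $\Omega$, $x$ and $\xi$.

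\begin{lemma}\label{lem:packet}
If $x\in G$ and $\bigl||\xi|-\kappa\bigr|\leq\kappa^{\eps/3}/\sigma$, then, with $\omega=\xi/|\xi|$,
\[
 |X(x,\xi)|\leq\frac{C\sigma}{\tau(x,\omega)} .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_{x,\xi}$ and $u=|\xi|/\kappa\in(1/2,2)$, and let $0\leq t\leq\tau/2$. The free evolution is
\[
 e^{-itH_0}\phi(y)=e^{i\xi\cdot(y-x)-it|\xi|^2/(2\kappa)}\,\sigma^{-n/2}
 \bigl(e^{it\Delta/(2T)}g\bigr)\Bigl(\frac{y-x-tu\omega}\sigma\Bigr),
\]
where we used $\kappa\sigma^2=T$. The functions $e^{it\Delta/(2T)}g$, $0\leq t\leq T$, form a bounded set in Schwartz space. Let $\chi\in C_c^\infty(B_1(0))$ equal $1$ on $B_{1/2}(0)$, and set
\[
 \Phi_t(y)=\chi\Bigl(\frac{y-x-tu\omega}\delta\Bigr)\,e^{-itH_0}\phi(y).
\]
Since $\delta=\kappa^{\eps/3}\sigma$, we have $\Phi_0=\phi$ and $\|(i\partial_t-H_0)\Phi_t\|_2=O(\kappa^{-\infty})$. Thus $\|\Phi_t-e^{-itH_0}\phi\|_2=t\,O(\kappa^{-\infty})$.

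Let $f_t=(\det I_{ut})\,\Phi_t\circ I_{ut}^{-1}$, where $\det$ refers to the linear part. This function is supported in $B_\delta(\gamma(ut))$. Since $ut<\tau_1$, the component of $\Omega\cap B_{4\delta_1}(\gamma(ut))$ in which the trajectory moves is the intersection of this ball with a half-space. Let $\mathsf R$ be the reflection in the boundary of that half-space. Define
\[
 v_t=f_t-f_t\circ\mathsf R
\]
on this component, and $v_t=0$ on the rest of $\Omega$.

The second term vanishes on the component if $d(\gamma(ut))>\delta$. At a reflection, $f_t$ is replaced by $-f_t\circ\mathsf R$, which does not change $v_t$. Hence $v_t$ depends smoothly on $t$, is supported in $B_\delta(\gamma(ut))$, and belongs to the domain of $H$. Moreover $v_0=\phi$ and $\|(i\partial_t-H)v_t\|_2=O(\kappa^{-\infty})$. By Duhamel's formula,
\[
 \|v_t-e^{-itH}\phi\|_2=t\,O(\kappa^{-\infty}).
\]

We claim that $\langle\phi,v_t\rangle=\langle\phi,\Phi_t\rangle$. Before the first reflection, either $|\gamma(ut)-x|\leq2\delta$ and $v_t=\Phi_t$, or both inner products vanish. After the first reflection, $\langle\phi,v_t\rangle=0$ because $ut<\tau_2$, and $\langle\phi,\Phi_t\rangle=0$ because $ut\geq10\delta_1$. This proves the claim. By complex conjugation for negative times, the Fourier transforms of $\mu=\mu_{x,\xi}$ and $\mu^0=\mu^0_{x,\xi}$ satisfy
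\[
 |\hat\mu(t)-\hat\mu^0(t)|=|t|\,O(\kappa^{-\infty})\qquad\text{for }|t|\leq\tau/2 .
\]

The density of $\mu^0$ at the point $R^2/(2\kappa)$ is
\[
 \frac\kappa R\int_{|\eta|=R}\sigma^n\,|\hat g(\sigma(\eta-\xi))|^2\,dS(\eta),
\]
with the unitary Fourier transform. By the rapid decay of $\hat g$, this is at most $C\sigma$ for all $R>0$. Esseen's inequality~\cite[Section~XVI.3]{Feller} states that the distribution functions of two probability measures $\mu$ and $\mu^0$, the second with density at most $a$, differ by at most
\[
 \frac1\pi\int_{-t_0}^{t_0}\frac{|\hat\mu(t)-\hat\mu^0(t)|}{|t|}\,dt+\frac{24a}{\pi t_0}.
\]
Taking $t_0=\tau/2$ gives $|X|\leq C\sigma/\tau+O(\kappa^{-\infty})$. The last term is absorbed in the first, since $\sigma/\tau\geq\sigma/T\geq\kappa^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We integrate the bound of Lemma~\ref{lem:packet} over a shell of thickness $2\kappa^{\eps/3}/\sigma$ in \eqref{eq:packets}, and apply Lemma~\ref{lem:billiard}. Since $\delta/\delta_1=\kappa^{\eps/3}/T$, this gives
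\[
 \Bigl|\int_\Omega\theta\,(e-L_n\kappa^n)\,dy\Bigr|
 \leq C\kappa^{n-1+\eps/3}\Bigl(\frac{|\Omega|}T+\Bigl(E+\frac{A\kappa^{\eps/3}}T\Bigr)\log\kappa\Bigr).
\]
Together with \eqref{eq:split} and \eqref{eq:layer}, and $T=\kappa^{2\alpha/5}$, this proves the theorem.
\end{proof}

\end{document}
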